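\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Star chromatic index of multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\Box$\par\bigskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof (#1).}\ }{\hfill$\Box$\par\bigskip}
\newcommand\chis{\chi_{\rm s}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
A star edge-coloring is a proper edge-coloring in which every path or cycle
with four edges receives at least three colors. Dvo\v{r}\'ak, Mohar and
\v{S}\'amal proved that simple graphs of maximum degree $\Delta$ have such
colorings with $\Delta\cdot2^{O(\sqrt{\log\Delta})}$ colors. We remove the
assumption that the graph is simple, and we reduce the number of colors to
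$\Delta\cdot2^{O((\log\log\Delta)^3)}$. The multiplicities of the edges are
arbitrary, and in the second factor $\Delta$ may be replaced by the largest
number of distinct neighbors of a vertex. The proof uses addition on a torus,
perturbed by rotations of small discs.
\end{abstract}

\section{Motivation}

Our multigraphs are finite and have no loops. A proper edge-coloring of a
multigraph $G$ is a \emph{star edge-coloring} if no path or cycle with four
edges is \emph{bi-colored}, that is, uses only two colors. The least number of
colors in such a coloring is the \emph{star chromatic index} $\chis'(G)$. The
maximum degree $\Delta$ counts parallel edges with multiplicity, so
$\chis'(G)\ge\Delta$. Logarithms are binary.

The bound of Fertin, Raspaud and Reed \cite{FRR} for star vertex colorings,
applied to the line graph, gives $\chis'(G)=O(\Delta^{3/2})$. For simple
graphs, Dvo\v{r}\'ak, Mohar and \v{S}\'amal \cite{DMS} proved that
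\begin{equation}\label{eq:DMS}
  \chis'(G)\le\Delta\cdot2^{O(\sqrt{\log\Delta})}.
\end{equation}
They label the vertices of a complete graph by a set of integers without
3-term arithmetic progressions, color each edge by the sum of its ends, and
pass to other graphs through the frugal colorings of Hind, Molloy and Reed
\cite{HMR}. The survey \cite{LS} lists (\ref{eq:DMS}) as the best general
bound. The recent improvements \cite{EHPS,ER} of Behrend's construction
\cite{Behrend} affect only the constant in its exponent. In the other
direction, $\chis'(K_n)\ge(3-o(1))n$; see \cite{BLMSS,LS}.

Star edge-colorings of multigraphs have been studied mainly in the subcubic
case \cite{DMS,LSS}. The proof of (\ref{eq:DMS}) does not apply to them, since
frugality limits the number of neighbors of one color but not the number of
edges leading to them. Nor can one treat each range of multiplicities
separately, because a bi-colored path may alternate between two ranges. We
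know of no earlier bound for general multigraphs of smaller order than
$\Delta^{3/2}$.

We prove (Theorem~\ref{thm:main}) that if every vertex of a multigraph $G$ has
at most $N$ distinct neighbors, where $N\ge4$, then
$$
  \chis'(G)\le\Delta\cdot2^{O((\log\log N)^3)}.
$$
Thus the near-linear bound holds for all multiplicities, with a much smaller
loss than in (\ref{eq:DMS}). Denser progression-free sets could not give this
loss even for complete graphs: by Kelley and Meka \cite{KM}, such a subset of
$\{1,\dots,n\}$ has density at most $2^{-\Omega((\log n)^{1/12})}$. We do not
settle whether $O(\Delta)$ colors suffice.

\section{Compatible colorings of complete graphs}

A class of about $2^{-s}\Delta$ parallel edges needs a $2^{-s}$ share of the
colors at each of its ends. We therefore color one complete graph in several
ways, the $s$-th coloring having about $2^s$ colors, and control the paths
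that alternate between any two of the colorings.

Let $X$ be a finite probability space and let $c_0,\dots,c_d$ be functions on
$X\times X$. We call the subscript the \emph{level}. For $s\le t$ and
$y,x_2\in X$, let $\Gamma_{s,t}(y,x_2)$ be the set of all $x_1\in X$ for which
there are $y_1,y_2\in X$ with
\begin{equation}\label{eq:walk}
  c_t(x_1,y_1)=c_t(x_2,y),\qquad c_s(x_1,y)=c_s(x_2,y_2).
\end{equation}
The five points need not be distinct. The functions form a \emph{$K$-family of
depth $d$} if each $c_s$ takes at most $K2^s$ values, each
$\Gamma_{s,t}(y,x_2)$ has probability at most $K2^{-s}$, and the same holds
for the transposed functions $(x,y)\mapsto c_s(y,x)$. The family is
\emph{symmetric} if it equals its transpose.

\begin{theorem}\label{thm:family}
For every $d\ge2$ there is a symmetric $K$-family of depth $d$ with
$K=2^{O(\log^3d)}$.
\end{theorem}

Here is the plan. In the spirit of \cite{Behrend,DMS}, the color of a pair of
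vectors consists of their sum and a few inner products. The sums fill a larger
box than the summands, which costs a constant factor per coordinate. We avoid
this cost by reducing the sums modulo 1, and must then show that equal
residues along a bi-colored walk come from equal sums. For this purpose, each
new coordinate rotates and slightly shifts the low-order digits of coordinates
that are already under control. Detecting a label by a small shift in a
direction that depends on it is an idea of Fischer et al.\ \cite{FLNRRS}.
Borrowing digits that hold other data resembles catalytic computation
\cite{BCKLS}.

We need three elementary facts. The decomposition into shears used for (b) is
well known in computer graphics \cite{Paeth}.

\begin{lemma}\label{lem:tools}
There is an absolute constant $c$ for which the following hold.

{\rm (a)} For $0<\eta\le\frac12$, the unit square contains finitely many
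disjoint open discs, each of radius at least $\eta^c$, of total area at least
$1-\eta$.

{\rm (b)} If $\Lambda$ is a translate of $\delta\mathbb Z^2$ and $R$ is an
orientation-preserving isometry of the plane, then some permutation $T$ of
$\Lambda$ satisfies $|T(a)-R(a)|\le c\delta$ for all $a\in\Lambda$.

{\rm (c)} Let $r\ge0$, let $J$ be a finite set with $|J|\ge200r$, and let $W$
be the set of binary words of length at most $r$. There are functions
$f_j:\{0,1\}^r\to\{0,1\}$ and $f'_j:W\to\{0,1\}$, $j\in J$, such that whenever
$\rho''\notin\{\rho,\rho'\}$ and $w\ne w'$, some $j$ satisfies
$$
  f_j(\rho)=f_j(\rho')=f'_j(w)=1,\qquad f_j(\rho'')=f'_j(w')=0.
$$
\end{lemma}

\begin{proofof}{of the lemma}
(a) After $k$ rounds we shall have disjoint \emph{unfinished} open squares of
side $400^{-k}$, each meeting at most one disc. The rest of the unit square
will be covered by discs, up to a null set. We start with the whole square and
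no discs.

In a round, cut each unfinished square into $100^2$ equal squares. At most 800
of them meet the boundary of its disc, since a circle consists of four
monotone arcs. Cut each of these into 16 unfinished squares. The squares
inside the disc are finished. In each remaining square, add the inscribed disc
and cut the square into 16 parts, of which the central four are finished. The
unfinished area is multiplied by at most $0.08+0.75$, so $O(\log(1/\eta))$
rounds suffice.

(b) We may assume that $\Lambda=\mathbb Z^2$. The map $R$ is a composition of
a translation, possibly the map $a\mapsto-a$, and a rotation about the origin
by an angle $|\theta|\le\pi/2$. This rotation is a product of three
axis-parallel shears with coefficients $-\tan(\theta/2)$, $\sin\theta$,
$-\tan(\theta/2)$. Rounding the displacement in the translation and in each
shear gives permutations of $\mathbb Z^2$, and the total error is bounded.

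(c) The case $r=0$ is vacuous. Otherwise choose all values independently at
random. There are at most $2^{7r}$ requirements, and each fails with
probability at most $(31/32)^{200r}<2^{-9r}$.
\end{proofof}

\begin{proofof}{of the theorem}
We first construct a family that is not symmetric, and symmetrize it at the
end.

\medskip\noindent\textbf{The points.}
The coordinates are divided into \emph{generations}
$g=0,1,\dots,\lceil\log d\rceil$. Generation $g$ consists of $2^g$
\emph{blocks}. A block has four coordinates, grouped into two \emph{planes}
$P$ and $Q$. The total number $n$ of coordinates is at most $16d$. For a
vector $x$ we regard $x_P$ and $x_Q$ as complex numbers. All inner products
are real, and $E(\theta)=\exp(2\pi i\theta)$.

Put $\eta=1/(100n)$. Let $m$ be the least power of two exceeding $n^{c'}$,
where $c'$ is a sufficiently large absolute constant. The implicit constants
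in our error terms do not depend on $c'$. Put $M=m^4$ and
$\delta_\ell=M^{-\ell}$. For a real number $\xi$, let $[\xi]_\ell$ be the
midpoint of the interval $[k\delta_\ell,(k+1)\delta_\ell)$, $k\in\mathbb Z$,
that contains $\xi$. We apply this notation to vectors coordinatewise.

For each $\ell=2,\dots,9$, cut the unit square into squares of side
$m^2\delta_\ell$ and place in each a scaled copy of the packing from
Lemma~\ref{lem:tools}(a). These are the discs of \emph{order} $\ell$. A vector
$x\in[0,1)^n$ is \emph{good} if
\begin{enumerate}
\item[(G1)] for $\ell\in\{0,\frac12,1,2,\dots,9\}$, every coordinate of $x$
has distance at least $\eta\delta_\ell$ from $\delta_\ell\mathbb Z$;
\item[(G2)] for $\ell=2,\dots,9$, the projection of $x$ to every plane lies in
a disc of order $\ell$, at distance at least $10m\delta_\ell$ from its
boundary.
\end{enumerate}
The margin in (G2) is at most $\eta$ times the radius. Hence the vectors that
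are not good have measure at most
$22\eta n+\frac n2\cdot8\cdot3\eta<\frac12$.

A point of $X$ is a uniformly random good vector together with several
independent uniformly random binary strings, called \emph{registers}, whose
lengths are given below. The colors will depend on a point only through
$[x]_{10}$, the discs in (G2) and the registers. Identifying the points for
which these data agree makes $X$ finite; we continue to work with
representatives.

\medskip\noindent\textbf{The steps.}
Every coordinate has a \emph{precision} in $\{0,\dots,10\}$, which grows
during a sequence of steps. A coordinate of positive precision is
\emph{open}. Initially generation 0 has precision 1 and nothing else is open.

Let $L$ be the least power of two with $L\ge1000\log M$. Divide generation $g$
into at most $L$ \emph{batches} of $b_g=\lceil2^g/L\rceil$ blocks. We process
all generations except the last, in increasing order and one batch at a time.
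A batch is processed in nine steps, of \emph{orders} $\ell=2,\dots,10$. The
step of order $\ell$ raises the precision of the batch to $\ell$. For each
pair $(x,y)$ it also defines \emph{corrections} of order $\ell$ on the
coordinates of the batch, as follows.

Let $\ell\le9$. For each block $(P,Q)$ of the batch, open a new coordinate
$\gamma$ of the next generation, with precision 1. Since
$8\cdot2^g=4\cdot2^{g+1}$, these steps eventually open that whole generation.
Put
$$
  a=[x_P]_\ell,\qquad \xi=[x_\gamma]_{1/2},\qquad \zeta=[y_\gamma]_{1/2},
$$
and let $o$ be the center of the disc of order $\ell$ containing $x_P$. By
Lemma~\ref{lem:tools}(b), fix a permutation $T$ of
$\delta_\ell(\mathbb Z+\frac12)^2$, depending only on $\ell,o,\xi,\zeta$, such
that
\begin{equation}\label{eq:twist}
  T(a')=o+E(-\zeta)(a'-o)+m\delta_\ell E(\xi)+O(\delta_\ell)
\end{equation}
for all $a'$. The correction on $P$ is $T(a)-a$. The correction on $Q$ is
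defined in the same way, with $x$ and $y$ interchanged. By (G2), both $a$ and
$T(a)$ lie in the disc centered at $o$, at distance at least $8m\delta_\ell$
from its boundary.

Let $\ell=10$. Create a register $\rho$ of length $r=\lfloor b_g/50\rfloor$,
and apply Lemma~\ref{lem:tools}(c) to the set $J$ of the $4b_g$ coordinates of
the batch. Let $w$ be a prefix of the bitwise sum $\rho(x)\oplus\rho(y)$. Its
length depends only on the register and on the level, and is chosen below. The
correction on $j\in J$ is
$$
  \delta_{10}\,f_j(\rho(x))\,f_j(\rho(y))\,f'_j(w).
$$
In all cases, a correction of order $\ell$ on a coordinate is a multiple of
$\delta_\ell$ of absolute value at most $m^2\delta_\ell$.

\medskip\noindent\textbf{The levels.}
Let $S_k$ be $\log M$ times the sum of all precisions after $k$ steps. Then
$S_0=4\log M$, and the final value exceeds $d$. Level $s$ \emph{uses} the
first $k(s)$ steps, where $k(s)$ is the largest $k$ with $S_k\le s$, or $0$ if
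there is none. For the registers created in these steps, choose the lengths of
the prefixes so that their sum $U_s$ is as large as possible subject to
$U_s\le\max(0,s-S_{k(s)})$. We claim that
\begin{equation}\label{eq:size}
  |S_{k(s)}+U_s-s|\le1000\log M.
\end{equation}
This is clear if $s<S_0$. Otherwise, let the first unused step process a batch
of generation $g$. Then $s-S_{k(s)}\le5b_g\log M$, which suffices if
$b_g\le200$. If $b_g>200$, then generation $g-1$ has $L$ batches of $b_g/2$
blocks. Their registers have total length at least
$Lb_g/200\ge5b_g\log M$, so $S_{k(s)}+U_s=s$.

\medskip\noindent\textbf{The colors.}
For a coordinate $j$ that has precision $\kappa\ge1$ at level $s$, put
$$
  z_j=[x_j]_\kappa+[y_j]_\kappa+
  (\text{the corrections on $j$ of orders $2,\dots,\kappa$}).
$$
Then $z_j\in\delta_\kappa\mathbb Z$ and
\begin{equation}\label{eq:sum}
  z_j=x_j+y_j+O(1/M).
\end{equation}
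Next we define real numbers called \emph{tests}. The initial test is
$H_0=\sum_j[x_j]_1z_j$, summed over generation 0. A step of order $\ell\le9$
has four tests, each summed over the blocks of its batch:
\begin{align*}
  H_1&=\sum\ip{o}{z_P},&
  H_2&=\sum\bigl(\ip{E(\xi)}{z_P}-\ip{a-o}{E(z_\gamma)}\bigr),\\
  H_3&=\sum[x_\gamma]_1z_\gamma,&
  H_4&=\sum\bigl(\ip{T(a)}{z_P}+\ip{[x_Q]_\ell}{z_Q}\bigr).
\end{align*}
A step of order 10 has the test
$$
  H_5=\sum_{j\in J}\bigl(3[x_j]_{10}z_j+\delta_{10}f_j(\rho(x))z_j
      -\delta_{10}[x_j]_{10}f'_j(w)\bigr).
$$
We also include the mirror image of every test, obtained by interchanging $x$
with $y$ and $P$ with $Q$. The color $c_s(x,y)$ records
\begin{itemize}
\item $z_j$ for $j$ in generation 0, and $z_j$ modulo 1 for the other open
coordinates;
\item the words $w$ of the steps used;
\item $\lfloor M^{21}H\rfloor$ for the initial tests and for all tests $H$ of
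the steps used.
\end{itemize}
There are $O(L\log d)=O(\log^2d)$ tests, each of absolute value $O(n)$, and
$\log M=O(\log d)$. By (\ref{eq:size}), the number of values of $c_s$ is at
most $2^{s+O(\log^3d)}$.

\medskip\noindent\textbf{Consequences of equal colors.}
By mirror symmetry, the transposed functions need no separate treatment.
Suppose that (\ref{eq:walk}) holds. Consider the pairs
$$
  A=(x_1,y_1),\quad B=(x_1,y),\quad C=(x_2,y),\quad D=(x_2,y_2),
$$
where $A,C$ are evaluated at level $t$ and $B,D$ at level $s$. Every step used
by level $s$ is also used by level $t$. For a quantity $F$, write
$$
  \nabla F=F(B)-F(C),\qquad \partial F=F(B)+F(C)-F(A)-F(D).
$$
Each test $H$ recorded at level $s$ satisfies
\begin{equation}\label{eq:small}
  |\partial H|\le2M^{-21}<\delta_{10}^2<\eta\delta_9^2.
\end{equation}
If $F(A)=F(B)$, $F(C)=F(D)$, $F'(A)=F'(C)$ and $F'(B)=F'(D)$, then expanding
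gives
\begin{equation}\label{eq:product}
  \partial\ip{F}{F'}=\ip{\nabla F}{\nabla F'}.
\end{equation}
Call a coordinate $j$ \emph{lifted} if $z_j(A)=z_j(C)$ and $z_j(B)=z_j(D)$ as
real numbers. It is \emph{settled to order $\ell$} if, in addition,
$\nabla[x_j]_\ell=0$ and its corrections of orders at most $\ell$ are the same
for $B$ and $C$.

Let $j$ have precisions $\kappa\le\kappa'$ at levels $s$ and $t$, and let
$1\le\ell\le\min(\kappa,9)$. Define $z_j^\ell$ like $z_j$, but with precision
$\ell$. Then
\begin{equation}\label{eq:tail}
  |\nabla z_j-\nabla z_j^\ell|\le(1-\eta)\delta_\ell.
\end{equation}
Indeed, the difference consists of the three terms
$$
  [x_{1,j}]_\kappa-[x_{1,j}]_\ell,\qquad
  [x_{2,j}]_\ell-[x_{2,j}]_{\kappa'},\qquad
  [y_j]_\kappa-[y_j]_{\kappa'},
$$
and of corrections whose absolute values sum to at most $4m^2\delta_{\ell+1}$.
By (G1), each of the three terms has absolute value at most
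$(\frac12-\eta)\delta_\ell+\delta_{\ell+1}$. The first vanishes if
$\kappa=\ell$, and the third has absolute value at most $\delta_{\ell+1}$ if
$\kappa>\ell$. The total is at most $(1-2\eta+3/M+4/m^2)\delta_\ell$, which
proves (\ref{eq:tail}).

We shall use the following consequence.
\begin{quote}
$(*)$ Let $I$ be a set of lifted coordinates whose precisions at level $s$ are
at least $\ell$, where $1\le\ell\le9$. Suppose that $\ip{F}{z_I}$ is a test
recorded at level $s$, that $F(A)=F(B)$ and $F(C)=F(D)$, and that
$\nabla F=\nabla z_I^\ell$. Then $\nabla F=0$.
\end{quote}
To see this, note that the entries of $\nabla F$ are multiples of
$\delta_\ell$. By (\ref{eq:tail}), each nonzero entry contributes at least
$\eta\delta_\ell^2$ to $\ip{\nabla F}{\nabla z_I}$. Now apply
(\ref{eq:product}) and (\ref{eq:small}).

Generation 0 is lifted by the definition of the colors. Applying $(*)$ to
$H_0$ shows that it is settled to order 1. We now go through the steps used by
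level $s$.

\medskip\noindent\textbf{A step of order $\ell\le9$ settles its batch to order
$\ell$, and the coordinates it opens to order 1.}
By induction, the batch is settled to order $\ell-1$. Write
$\delta=\delta_\ell$. In each block we have $\nabla z_P^\ell=\nabla T(a)$, so
(\ref{eq:tail}) gives
\begin{equation}\label{eq:plane}
  |\nabla z_P-\nabla T(a)|\le2\delta.
\end{equation}

First consider $H_1$. Suppose that in some block the discs belonging to $x_1$
and $x_2$ are different, with radii $R_1,R_2$. They are disjoint, so
$|\nabla o|\ge R_1+R_2$, and
$$
  \ip{\nabla o}{\nabla z_P}\ge
  |\nabla o|\bigl(|\nabla o|-(R_1-8m\delta)-(R_2-8m\delta)-2\delta\bigr)
  \ge\delta^2.
$$
Blocks with equal discs contribute zero to $\partial H_1$. By
(\ref{eq:small}), $\nabla o=0$ in every block.

Next consider $H_2$. In a fixed block put $u=\nabla E(\xi)$. The number
$\zeta$ is the same for $B$ and $C$. From (\ref{eq:twist}), (\ref{eq:sum}) and
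(\ref{eq:plane}) we obtain
$$
  \nabla z_P=E(-\zeta)\nabla a+m\delta u+O(\delta),\qquad
  \nabla E(z_\gamma)=E(\zeta)u+O(m^{-2}).
$$
Moreover, $|\nabla a|\le m^2\delta$. By (\ref{eq:product}), the contribution
of this block to $\partial H_2$ is
$$
  \ip{u}{E(-\zeta)\nabla a}+m\delta|u|^2-\ip{\nabla a}{E(\zeta)u}+O(\delta)
  =m\delta|u|^2+O(\delta).
$$
Summing and using (\ref{eq:small}), we find that $|u|=O(\sqrt{n/m})$ in every
block.

Thus $x_{1,\gamma}-x_{2,\gamma}$ is within $O(\sqrt{n/m})$ of an integer. The
colors record $z_\gamma$ modulo 1, so by (\ref{eq:sum}) the same holds for
$y_{1,\gamma}-y_\gamma$ and $y_{2,\gamma}-y_\gamma$. These errors are less
than $\eta$, while all five numbers lie in $[\eta,1-\eta]$. Hence the three
integers are zero. By (\ref{eq:sum}) again, the integers
$z_\gamma(A)-z_\gamma(C)$ and $z_\gamma(B)-z_\gamma(D)$ have absolute value
less than 1. So $\gamma$ is lifted.

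Now $(*)$ applies to $H_3$ and settles all the new coordinates to order 1. In
particular, $|x_{1,\gamma}-x_{2,\gamma}|\le1/M$. Since $\gamma$ is lifted,
$y_{1,\gamma}$ and $y_{2,\gamma}$ are within $O(1/M)<\eta\delta_{1/2}$ of
$y_\gamma$. By (G1), all four pairs have the same $\zeta$. They also have the
same $\xi$ and $o$, and therefore the same permutation $T$. The correction on
$Q$ depends only on $y_Q,\xi,\zeta$, so it is the same for $B$ and $C$.

Consequently $(*)$ applies to $H_4$. It gives $\nabla T(a)=0$ and
$\nabla[x_Q]_\ell=0$ in every block. As $T$ is injective, $\nabla a=0$, and the
corrections on $P$ agree as well. This proves the claim.

\medskip\noindent\textbf{In a step of order 10, the register $\rho(x_1)$ has a
prescribed prefix of length $|w(B)|$, and it determines $[x_{1,j}]_{10}$ for
all $j\in J$.}
Here $s,t,y,x_2$ are regarded as fixed. The batch is settled to order 9. For
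$j\in J$ define the integers
$$
  p=\frac{\nabla[x_j]_{10}}{\delta_{10}},\qquad
  q=\frac{\nabla z_j}{\delta_{10}},\qquad
  \varphi=\nabla f_j(\rho(x)),\qquad \psi=\nabla f'_j(w).
$$
Then
$$
  \nu:=q-p=f_j(\rho(y))\cdot\nabla\bigl(f_j(\rho(x))f'_j(w)\bigr)\in\{-1,0,1\}.
$$
Since the functions take the values 0 and 1, we have $\varphi\nu\ge0$ and
$\psi\nu\ge0$. By (\ref{eq:product}), the contribution of $j$ to
$\partial H_5/\delta_{10}^2$ is the integer
$$
  3pq+\varphi q-\psi p.
$$
If $pq\ne0$, then $p$ and $q$ have the same sign, and this integer is
positive. It equals $\varphi\nu$ if $p=0$, and $\psi\nu$ if $q=0$. So all the
contributions are nonnegative, and by (\ref{eq:small}) they all vanish.

Suppose that $\rho(x_1)\ne\rho(x_2)$ and $w(B)\ne w(C)$. The string $\rho(y)$
differs from at least one of $\rho(x_1),\rho(x_2)$. Thus
Lemma~\ref{lem:tools}(c) provides $j$ with $\varphi=\psi=\nu\ne0$. Its
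contribution is positive, a contradiction. Hence $\rho(x_1)=\rho(x_2)$ or
$w(B)=w(C)$. In either case $\rho(x_1)$ and $\rho(x_2)$ agree in their first
$|w(B)|$ bits.

The string $\rho(x_1)$ determines $\varphi,\psi,\nu$ for every $j$. If
$\nu=0$, the contribution vanishes only for $p=0$. If $\nu\ne0$, then
$\varphi$ and $\psi$ are not both zero, so at most one of $p=0$ and $p=-\nu$
makes it vanish. Thus $p$ is determined, and the claim follows.

\medskip
The two claims show that $U_s$ register bits of $x_1$ are prescribed. Once all
its registers are given, each coordinate of precision $\kappa$ at level $s$ is
confined to one interval of length $\delta_\kappa$. Good vectors have measure
at least $\frac12$, so by (\ref{eq:size}),
$$
  \Pr\bigl(\Gamma_{s,t}(y,x_2)\bigr)\le2\cdot2^{-S_{k(s)}-U_s}\le2M^{1000}2^{-s}.
$$
We have obtained a $K_0$-family with $K_0=2^{O(\log^3d)}$.

\medskip\noindent\textbf{Symmetrization.}
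We use repeated halving, as in the passage from $K_{n,n}$ to $K_n$ in
\cite{DMS}. Add to each point an independent uniformly random \emph{address}
in $\{0,1\}^d$. Let $h(x,y)$ be the length of the longest common prefix of the
addresses of $x$ and $y$. If $h(x,y)\ge s$, let $\tilde c_s(x,y)$ be the common
prefix of length $s$. If $h=h(x,y)<s$, name the points so that bit $h+1$ of the
address of $x$ is 0. Then let $\tilde c_s(x,y)=\tilde c_s(y,x)$ consist of the
common prefix of length $h$ and of $c_{s-h}(x,y)$. This symmetric function
takes at most $(1+dK_0)2^s$ values.

Suppose that (\ref{eq:walk}) holds for the new functions. The points $x_1$
with $h(x_1,y)\ge s$ have probability $2^{-s}$, so assume that
$h=h(x_1,y)<s$. The equality at level $s$ gives $h(x_2,y)\ge h$. If this
inequality were strict, the equality at level $t>h$ would give $h(x_1,y)>h$.
Hence $h=h(x_2,y)$, and $h$ is determined by $x_2$ and $y$.

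Now all five addresses agree in their first $h$ bits, and bit $h+1$ alternates
along $y_1x_1yx_2y_2$. So (\ref{eq:walk}) holds for $c_{s-h}$ and $c_{t-h}$, or
for their transposes. Such points $x_1$ have probability at most
$2^{-h}K_02^{-(s-h)}=K_02^{-s}$. Therefore the functions $\tilde c_s$ form a
symmetric $(1+dK_0)$-family.
\end{proofof}

\section{An upper bound for general multigraphs}

We now map the vertices of a multigraph at random to the points of a symmetric
family. This map plays the role of the frugal coloring in \cite{DMS}. As in
that paper, an auxiliary coloring removes the few conflicts that remain.

We use the symmetric form of the Local Lemma of Erd\H{o}s and Lov\'asz (see
\cite{AS}). Suppose that each of finitely many events has probability at most
$p$ and is mutually independent of all but at most $k$ of the others. If
$ep(k+1)\le1$, then with positive probability none of them occurs.

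\begin{theorem}\label{thm:main}
Let $G$ be a multigraph of maximum degree $\Delta$ in which every vertex has
at most $N$ distinct neighbors, where $N\ge4$. Then
$$
  \chis'(G)\le\Delta\cdot2^{O((\log\log N)^3)}.
$$
In particular, $\chis'(G)\le\Delta\cdot2^{O((\log\log\Delta)^3)}$ for every
multigraph with $\Delta\ge4$.
\end{theorem}

\begin{proof}
Put $d=\lceil\log N\rceil$ and take a symmetric $K$-family of depth $d$ on a
space $X$, as given by Theorem~\ref{thm:family}. Put
$\beta=\lceil12K\rceil+4d$.

For adjacent vertices $u,v$, the \emph{bundle} $uv$ is the set of all edges
joining them. A bundle with $\mu$ edges has \emph{level}
$\min(d,\lfloor\log(\Delta/\mu)\rfloor)$. A bundle of level $s$ has at most
$2^{-s}\Delta$ edges. Also, each vertex is incident with at most $2^{s+1}$
bundles of level $s$. For $s<d$ this holds because each of them has more than
$2^{-s-1}\Delta$ edges, and for $s=d$ because $N\le2^d$.

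Choose independent random points $\omega(v)\in X$ for $v\in V(G)$. Let $u$ and
$w$ be distinct neighbors of $v$, and let $t$ and $s$ be the levels of $vu$ and
$vw$, respectively. We say that $w$ \emph{threatens} $(v,u)$ if $s\le t$ and
$\omega(w)\in\Gamma_{s,t}(\omega(v),\omega(u))$.

Let $\mathcal E_v$ be the event that, for some $u$ and $s$, the pair $(v,u)$ is
threatened by at least $\beta$ vertices $w$ for which $vw$ has level $s$. Fix
$u$ and $s$, and condition on $\omega(v)$ and $\omega(u)$. The probability that
there are $\beta$ such vertices is at most
$$
  \binom{2^{s+1}}{\beta}(K2^{-s})^\beta\le(2eK/\beta)^\beta\le2^{-\beta}.
$$
Hence $\Pr(\mathcal E_v)\le N(d+1)2^{-\beta}\le2^{2d-\beta}$. The event depends
only on the points assigned to $v$ and its neighbors. So it is mutually
independent of all but at most $N^2\le2^{2d}$ other events. By the Local Lemma,
we can fix $\omega$ so that no $\mathcal E_v$ occurs. Then each pair $(v,u)$ is
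threatened by at most $(d+1)\beta$ vertices.

Give a bundle $uv$ of level $s$ the \emph{base color}
$(s,c_s(\omega(u),\omega(v)))$. If distinct bundles $vu$ and $vw$ have the same
base color, then $w$ threatens $(v,u)$: take $y_1=y_2=y=\omega(v)$ in
(\ref{eq:walk}). Therefore each vertex is incident with at most $\beta$ bundles
of any one base color.

Form a digraph on the bundles. From $uv$, draw an arc to every other bundle of
the same base color that is incident with $u$, with $v$, or with a vertex
threatening $(u,v)$ or $(v,u)$. The out-degrees are at most $2(d+2)\beta^2$.
Every subgraph of the underlying graph thus has average degree at most
$4(d+2)\beta^2$, and so this graph has a proper coloring with $O(d\beta^2)$
\emph{auxiliary colors}.

Number the edges within each bundle by $1,2,\dots$. Color an edge by the triple
consisting of its number and of the base and auxiliary colors of its bundle.
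The number of colors is at most
$$
  \sum_{s=0}^d2^{-s}\Delta\cdot K2^s\cdot O(d\beta^2)
  =\Delta\cdot2^{O(\log^3d)}.
$$

The coloring is proper: parallel edges have different numbers, and adjacent
bundles of the same base color have different auxiliary colors. Suppose that
$w'wvuu'$ is a bi-colored path, or a bi-colored 4-cycle with $w'=u'$. Reversing
it if necessary, we may assume that the level of $vw$ is at most that of $vu$.
The bundles $ww'$ and $vu$ have the same base color, and so do $vw$ and $uu'$.
Hence $w$ threatens $(v,u)$, and there is an arc from $vu$ to $ww'$. These two
bundles have different auxiliary colors, a contradiction.
\end{proof}

\section{Open problems}

Theorem~\ref{thm:main} falls short of a linear bound. In particular, it leaves
open the question from \cite{DMS} whether $\chis'(K_n)=O(n)$. Gy\'arf\'as and
S\'ark\"ozy \cite{GS} relate star edge-colorings of dense graphs to the
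$(7,4)$-conjecture of Brown, Erd\H{o}s and S\'os. Multigraphs impose more
constraints than simple graphs, so a superlinear lower bound may be easier to
prove for them.

\begin{question}
Is $\chis'(G)/\Delta(G)$ unbounded over all multigraphs $G$?
\end{question}

The exponent 3 in our bound has three sources. There are $O(\log d)$
generations, each has $O(\log d)$ batches, and each test takes $O(\log d)$ bits
to record.

\begin{question}
Does every multigraph of maximum degree $\Delta\ge4$ have a star edge-coloring
with $\Delta(\log\Delta)^{O(1)}$ colors?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon, J. H. Spencer, \emph{The Probabilistic Method}, 4th ed.,
Wiley, 2016.

\bibitem{Behrend} F. A. Behrend, On sets of integers which contain no three
terms in arithmetical progression, Proc. Nat. Acad. Sci. USA 32 (1946),
331--332.

\bibitem{BLMSS} L. Bezegov\'a, B. Lu\v{z}ar, M. Mockov\v{c}iakov\'a,
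R. Sot\'ak, R. \v{S}krekovski, Star edge coloring of some classes of graphs,
J. Graph Theory 81 (2016), 73--82.

\bibitem{BCKLS} H. Buhrman, R. Cleve, M. Kouck\'y, B. Loff, F. Speelman,
Computing with a full memory: catalytic space, Proc. STOC 2014, 857--866.

\bibitem{DMS} Z. Dvo\v{r}\'ak, B. Mohar, R. \v{S}\'amal, Star chromatic index,
J. Graph Theory 72 (2013), 313--326.

\bibitem{EHPS} C. Elsholtz, Z. Hunter, L. Proske, L. Sauermann, Improving
Behrend's construction: Sets without arithmetic progressions in integers and
over finite fields, preprint, 2024.

\bibitem{ER} C. Elsholtz, A. Roth, A tower of reducible sets and new lower
bounds for three-term progression-free sets in $\mathbb F_p^n$ and in the
integers, arXiv:2611.40206.

\bibitem{FRR} G. Fertin, A. Raspaud, B. Reed, Star coloring of graphs,
J. Graph Theory 47 (2004), 163--182.

\bibitem{FLNRRS} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova,
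R. Rubinfeld, A. Samorodnitsky, Monotonicity testing over general poset
domains, Proc. STOC 2002, 474--483.

\bibitem{GS} A. Gy\'arf\'as, G. N. S\'ark\"ozy, ``Less'' strong chromatic
indices and the $(7,4)$-conjecture, Studia Sci. Math. Hungar. 60 (2023).

\bibitem{HMR} H. Hind, M. Molloy, B. Reed, Colouring a graph frugally,
Combinatorica 17 (1997), 469--482.

\bibitem{KM} Z. Kelley, R. Meka, Strong bounds for 3-progressions, Proc. FOCS
2023, 933--973.

\bibitem{LS} H. Lei, Y. Shi, A survey on star edge-coloring of graphs,
arXiv:2009.08017.

\bibitem{LSS} H. Lei, Y. Shi, Z.-X. Song, Star chromatic index of subcubic
multigraphs, J. Graph Theory 88 (2018), 566--576.

\bibitem{Paeth} A. W. Paeth, A fast algorithm for general raster rotation,
Proc. Graphics Interface 1986, 77--81.

\end{thebibliography}
\end{document}
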